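\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of regularity for Hamilton-Jacobi-Bellman\\
equations with a convex gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$
\max\{Lu-f,H(Du)\}=0
$$
with zero boundary values on a smooth bounded domain. Here $L$ is a linear elliptic operator,
$f$ is smooth and non-negative, and $H$ is convex with $H(0)<0$. We give a short proof of
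Hynd's theorem on existence, uniqueness and regularity of the viscosity solution. It rests on
one a priori estimate, derived from the classical maximum principle. The proof also shows that
the gradient is Lipschitz continuous up to the boundary, even if $H$ is neither smooth nor
uniformly convex.
\end{abstract}

\tableofcontents

\section{Introduction}
Dynamic programming in stochastic singular control leads to elliptic equations in which the
gradient of the unknown is confined to a convex set. This paper concerns the model problem
\begin{equation}\label{main}
\begin{cases}
\max\{Lu-f,H(Du)\}=0, & x\in O,\\
u=0, & x\in\partial O.
\end{cases}
\end{equation}
The set $O\subset\R^n$ is bounded and open, its boundary is smooth, and
$$
L\phi:=-a(x)\cdot D^2\phi+b(x)\cdot D\phi+c(x)\phi .
$$
For matrices we write $X\cdot Y:=\tr X^tY$ and $|X|^2:=X\cdot X$. Throughout, $a,b,c,f$ are
smooth on $\Ob$, the matrix $a$ is symmetric, and
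$$
a\ge\gamma I,\qquad c\ge\delta,\qquad f\ge0\qquad\text{on }\Ob
$$
for some constants $\gamma,\delta>0$. We prove the following.

\begin{thm}\label{mainThm}
Let $H:\R^n\to\R$ be convex with $H(0)<0$. Then \eqref{main} has exactly one viscosity
solution $u$, and
$$
u\in C^{1,1}(\Ob).
$$
\end{thm}

This contains both parts of the main theorem of R. Hynd \cite[Theorem 1.1]{H}. Part $(i)$ of
that theorem asserts, under the same hypotheses, that there is a unique viscosity solution and
that it lies in $C^{1,\alpha}_{\rm loc}(O)\cap C^{0,1}(O)$ for every $\alpha\in(0,1)$. Part
$(ii)$ asserts that $u\in C^{1,1}_{\rm loc}(O)$ if, in addition, $H$ is uniformly convex and
$D^2H$ is locally bounded.

Like \cite{H}, we start from the penalty method of L.C. Evans \cite{E}. We solve
$Lu+B(Du)=f$, where $B\ge0$ is convex and vanishes on a ball $\{|p|\le r\}$, and we bound $u$
in $C^2(\Ob)$ by a constant that depends on $B$ only through $r$. This is possible because of
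the inequality
$$
DB(p)\cdot p\ge B(p)+r|DB(p)|,
$$
which lets the solution itself serve as a barrier against the large drift in the linearized
equation. As the estimate does not involve the shape of the constraint, there is no need to
approximate $H$ by uniformly convex functions, to estimate the penalty term separately in the
interior, or to use $L^p$ theory. The penalized solutions are also test functions, and this
gives uniqueness without doubling of variables or the theorem of sums. Perron's method is not
needed either. The only substantial results we quote are linear Schauder theory and the
Leray--Schauder theorem.

For the constraint $|Du|\le g$, interior $W^{2,p}$ estimates are due to Evans \cite{E}, and
interior $W^{2,\infty}$ estimates with variable coefficients to M. Wiegner \cite{W}. H. Ishii
and S. Koike \cite{IK} extended this work and obtained second derivative bounds up to the
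boundary. For general convex $H$, the published argument is incomplete. Hynd and H. Mawi
\cite[Section 1]{HM}, who treat fully nonlinear operators with uniformly convex constraints,
write that they believe the $W^{2,p}_{\rm loc}$ estimate asserted in \cite{H} requires uniform
convexity. Indeed, no purely interior argument can give part $(i)$; see Remark \ref{example}.
Our proof uses the boundary condition, and it recovers part $(i)$ as stated. The closest result
we know for constraints that are not strictly convex is due to M. Safdari \cite{S}. He proves
global $W^{2,\infty}$ regularity by way of a double obstacle problem. He allows fully nonlinear
operators and nonzero boundary values, but requires a bounded constraint set and an equation
that does not depend on $x$.

Several of our devices are borrowed. Multiplying by a number less than one to make the
constraint strict is taken from the comparison argument in \cite{H}. Barriers built from the
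solution minus a subsolution (here $0$), and from squares of tangential derivatives, are
standard for fully nonlinear Dirichlet problems; see B. Guan \cite{G}. Estimating the double
normal derivative at an extremal boundary point, after linearizing by convexity, is modeled on
an argument of N. Trudinger \cite{T}. The variable direction field in Lemma \ref{interior} comes
from B. Andrews' refinement \cite{A} of Hamilton's maximum principle for tensors.

Section \ref{secComp} compares viscosity solutions with smooth functions. Section \ref{secPen}
contains the a priori estimate, and Section \ref{secConv} deduces Theorem \ref{mainThm}.

\medskip
\noindent{\bf Relation to singular control.} Let $K\ne\R^n$ be a closed convex set with $0$ in
its interior, and let $\ell$ be its support function. Consider a diffusion with generator
$a\cdot D^2-b\cdot D$, stopped on leaving $O$, with running cost $f$ and discount rate $c$.
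Suppose that a controller may displace it by $-y$ at cost $\ell(y)$. The dynamic programming
equation is \eqref{main} with $H(p)=\sup_{|y|=1}\{p\cdot y-\ell(y)\}$; see
\cite[Section VIII.5]{FS} and \cite{H}. Whenever the value function is a viscosity solution of
\eqref{main}, Theorem \ref{mainThm} shows that its gradient is Lipschitz continuous on $\Ob$.
The set $K$ may be a polyhedron and may be unbounded.

\section{Comparison with smooth functions}\label{secComp}
We recall the definitions \cite{CIL}. An upper semicontinuous function $v:\Ob\to\R$ is a
{\it subsolution} of \eqref{main} if $v\le0$ on $\partial O$ and
\begin{equation}\label{visc}
\max\{L\phi+c(v-\phi)-f,\;H(D\phi)\}\le0
\end{equation}
at every local maximum point of $v-\phi$ in $O$, for every $\phi\in C^2(O)$. A lower
semicontinuous $v$ is a {\it supersolution} if $v\ge0$ on $\partial O$ and the reverse of
\eqref{visc} holds at every local minimum point. A {\it viscosity solution} is a function with
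both properties. We only need comparison when one of the two functions is smooth.

\begin{prop}\label{comp}
Let $\phi\in C^2(\Ob)$ vanish on $\partial O$.\\
$(i)$ If $L\phi\ge f$ wherever $H(D\phi)\le0$, then every subsolution $v$ satisfies
$v\le\phi$.\\
$(ii)$ If $L\phi\le f$ and $H(D\phi)<0$ in $O$, then every supersolution $v$ satisfies
$v\ge\phi$.
\end{prop}

\begin{proof}
$(i)$ Otherwise $v-\phi$ has a positive maximum at a point of $O$. There \eqref{visc} gives
$H(D\phi)\le0$ and $L\phi<f$, contrary to the hypothesis.

$(ii)$ Otherwise $v-\phi$ has a negative minimum at a point of $O$. There both entries of the
maximum in \eqref{visc} are negative, which is impossible for a supersolution.
\end{proof}

\section{Penalization method}\label{secPen}
Fix $r>0$. In this section we study the problem
\begin{equation}\label{pen}
\begin{cases}
Lu+B(Du)=f, & x\in O,\\
u=0, & x\in\partial O,
\end{cases}
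\end{equation}
under the assumptions
\begin{equation}\label{Bcond}
B\in C^\infty(\R^n)\text{ is convex},\qquad B\ge0,\qquad B(p)=0\text{ for }|p|\le r.
\end{equation}
The letters $C,C_1,C_2$ denote positive constants that depend only on $O$, $L$, $r$ and an
upper bound for $|f|_{C^2(\Ob)}$. In particular, {\it they do not depend on $B$}. The value of
$C$ may change from line to line.

\begin{prop}\label{penProp}
If $B$ satisfies \eqref{Bcond}, then \eqref{pen} has a solution $u\in C^\infty(\Ob)$ with
$$
|u|_{C^2(\Ob)}\le C.
$$
\end{prop}

We prove the estimate in four lemmas and then deduce existence from it. So let
$u\in C^\infty(\Ob)$ be any solution of \eqref{pen}, and introduce the linearized operator
$$
\cL:=L+V\cdot D,\qquad V(x):=DB(Du(x)).
$$
By convexity, $0=B(p)\ge B(Du)+V\cdot(p-Du)$ whenever $|p|\le r$. Maximizing over such $p$
gives the basic inequality
\begin{equation}\label{key}
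V\cdot Du\ge B(Du)+r|V|.
\end{equation}

We record three routine facts. First, $\cL z\ge\delta z$ at a positive interior maximum of
$z\in C^2(\Ob)$. So for any constant $M\ge0$ we have the maximum principle
\begin{equation}\label{mp}
\cL z\le M\text{ in }O\quad\Longrightarrow\quad
z\le\max\Big\{\max_{\partial O}z,\;M/\delta\Big\},
\end{equation}
and likewise for $L$. Second,
\begin{equation}\label{square}
\cL(z^2)=2z\cL z-2aDz\cdot Dz-cz^2\le 2z\cL z-2\gamma|Dz|^2 .
\end{equation}
Third, differentiating \eqref{pen} in a constant direction $\xi$ gives
\begin{equation}\label{diff}
\cL u_\xi=a_\xi\cdot D^2u-b_\xi\cdot Du-c_\xi u+f_\xi .
\end{equation}

Let $\psi\in C^\infty(\Ob)$ solve $L\psi=1$ in $O$ with $\psi=0$ on $\partial O$. By the maximum
principle, $\psi\ge0$. Also fix a smooth vector field $N$ on $\Ob$ that equals the inward unit
normal on $\partial O$.

\begin{lem}\label{barrier}
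We have $0\le u\le C\psi$ and $\cL u\ge0$. Moreover, there is $w\in C^\infty(\Ob)$ with
$$
0\le w\le C\psi\qquad\text{and}\qquad\cL w\ge1+|V|.
$$
\end{lem}

\begin{proof}
At a negative minimum of $u$ we would have $Du=0$, and so $f=Lu<0$. Hence $u\ge0$. Since
$Lu\le f$, the maximum principle gives $u\le(\max f)\psi$. By \eqref{key},
$$
\cL u=f-B(Du)+V\cdot Du\ge r|V|.
$$
As $\cL\psi\ge1-|D\psi||V|$, we can take $w:=\psi+r^{-1}(1+\max|D\psi|)\,u$.
\end{proof}

\begin{lem}\label{gradient}
$|Du|\le C$ on $\Ob$.
\end{lem}

\begin{proof}
Since $0\le u\le C\psi$, we have
\begin{equation}\label{bdryGrad}
Du=|Du|N\quad\text{and}\quad|Du|\le C\qquad\text{on }\partial O.
\end{equation}
By \eqref{square}, \eqref{diff} and Young's inequality,
\begin{equation}\label{bernstein}
\cL(|Du|^2)\le C_1(1+|Du|^2)-\gamma|D^2u|^2 .
\end{equation}
Let $m:=\max u$. Then $0\le m-u\le C$ and $\cL(m-u)\le cm$, so \eqref{square} gives
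$$
\cL\big((m-u)^2\big)\le C-2\gamma|Du|^2.
$$
Thus $z:=|Du|^2+\frac{C_1}{2\gamma}(m-u)^2$ satisfies $\cL z\le C$ in $O$ and $z\le C$ on
$\partial O$. Now apply \eqref{mp}.
\end{proof}

\begin{lem}\label{boundary}
$|D^2u|\le C$ on $\partial O$.
\end{lem}

\begin{proof}
1. We first split off the double normal derivative. On $\Ob$, define
$$
P:=I-N\otimes N,\qquad q:=PDu,\qquad t:=D^2u\,N\cdot N .
$$
Then $|q|\le C$ and $|Dq-PD^2u|\le C$ on $\Ob$, and $q=0$ on $\partial O$. The identity
$$
D^2u=t\,N\otimes N+PD^2u+(N\otimes N)(PD^2u)^t
$$
and the equation $B(Du)=a\cdot D^2u-b\cdot Du-cu+f$ therefore give
\begin{equation}\label{split}
|D^2u-t\,N\otimes N|+|B(Du)-t\,aN\cdot N|\le C(1+|Dq|).
\end{equation}
We have $\gamma|t\,N\otimes N|\le|t\,aN\cdot N|$ by ellipticity, and $B(Du)\le C|V|$ by
\eqref{key}. Hence
\begin{equation}\label{hess}
|D^2u|\le C\big(1+B(Du)+|Dq|\big)\le C(1+|V|+|Dq|)\qquad\text{on }\Ob.
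\end{equation}

2. Consider functions $z\in C^2(\Ob)$ such that
\begin{equation}\label{zcond}
\cL z\le C(1+|V|+|D^2u|)\quad\text{in }O,\qquad z\le0\quad\text{on }\partial O.
\end{equation}
By \eqref{diff} and the product rule, $\pm q_1,\dots,\pm q_n$ are such functions. We claim that
\eqref{zcond} implies
\begin{equation}\label{claim}
Dz\cdot N\le C\quad\text{at every point of $\partial O$ where $z=0$.}
\end{equation}
Indeed, apply \eqref{square} to each $q_k$ and use \eqref{hess}. This gives
$$
\cL(z+|q|^2)\le C(1+|V|+|Dq|)-2\gamma|Dq|^2\le C_2(1+|V|)\le C_2\,\cL w .
$$
By \eqref{mp}, $z\le z+|q|^2\le C_2w\le C\psi$, and \eqref{claim} follows.

Taking $z=\pm q_k$, whose tangential derivatives vanish on $\partial O$, we obtain
\begin{equation}\label{mixed}
|Dq|\le C\qquad\text{on }\partial O.
\end{equation}

3. By \eqref{hess} and \eqref{mixed}, it remains to bound $B(Du)$ on $\partial O$. Let $x_0$
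maximize $B(Du)$ over $\partial O$. We may assume that the maximum is positive. Then
$V(x_0)\ne0$ by \eqref{key}, and we set
$$
e:=\frac{V(x_0)}{|V(x_0)|},\qquad z(x):=e\cdot\big(Du(x)-Du(x_0)\big).
$$
For $x\in\partial O$, the convexity of $B$ gives
$$
|V(x_0)|\,z(x)\le B(Du(x))-B(Du(x_0))\le0 .
$$
Together with \eqref{diff}, this shows that $z$ satisfies \eqref{zcond}. Since $z(x_0)=0$,
\eqref{claim} gives $D^2u\,e\cdot N\le C$ at $x_0$. By \eqref{split} and \eqref{mixed},
$$
t\,(e\cdot N)\le C\qquad\text{at }x_0.
$$
On the other hand, \eqref{key} and \eqref{bdryGrad} give $r\le e\cdot Du=|Du|\,e\cdot N$ at
$x_0$, so that $e\cdot N\ge r/C$ there. Therefore $t(x_0)\le C$. A final use of \eqref{split}
and \eqref{mixed} yields $B(Du(x_0))\le C$.
\end{proof}

\begin{lem}\label{interior}
$|D^2u|\le C$ on $\Ob$.
\end{lem}

\begin{proof}
1. Let $\Lambda$ be the maximum of $u_{\xi\xi}(x)+|Du(x)|^2$ over $x\in\Ob$ and $|\xi|=1$, and
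fix a pair $(x_0,\xi)$ at which it is attained. Then $|\Lambda|\le C+|D^2u(x_0)|$.

It suffices to show that $|D^2u(x_0)|\le C$. Indeed, then $|\Lambda|\le C$. Everywhere on $\Ob$
we have $\Lambda I-D^2u\ge0$, and also $a\cdot D^2u\ge-C$ because $B\ge0$. Hence
$$
\gamma|\Lambda I-D^2u|\le a\cdot(\Lambda I-D^2u)\le C,
$$
which proves the lemma. In view of Lemma \ref{boundary}, we may assume $x_0\in O$.

2. Differentiate \eqref{pen} twice in the direction $\xi$ and discard the non-negative term
$D^2B(Du)Du_\xi\cdot Du_\xi$. This gives
\begin{equation}\label{diff2}
\cL u_{\xi\xi}\le 2a_\xi\cdot D^2u_\xi+C(1+|D^2u|).
\end{equation}
We cancel the third derivatives on the right by letting the direction vary with $x$. Set
$$
S:=D^2u+(|Du|^2-\Lambda)I,\qquad \zeta(x):=\xi+Q(x-x_0),\qquad
Q:=\tfrac12a_\xi(x_0)a(x_0)^{-1}.
$$
Then $S\le0$ on $\Ob$ and $S(x_0)\xi\cdot\xi=0$, so $S(x_0)\xi=0$. The function
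$S\zeta\cdot\zeta$ attains its maximum value $0$ at $x_0$. Because $S(x_0)\xi=0$, its gradient
at $x_0$ equals that of $S\xi\cdot\xi$, so the drift produces no new term. At $x_0$ we thus have
\begin{align*}
0\le\cL(S\zeta\cdot\zeta)
&=\cL(S\xi\cdot\xi)-4\sum_{i,k,l}(Qa)_{ki}\,(S_{kl})_{x_i}\,\xi_l-2(QaQ^t)\cdot S\\
&=\cL u_{\xi\xi}+\cL(|Du|^2)-c\Lambda-2a_\xi\cdot D^2u_\xi\\
&\qquad-2a_\xi\xi\cdot D(|Du|^2)-2(QaQ^t)\cdot S\\
&\le C(1+|D^2u|)-\gamma|D^2u|^2 .
\end{align*}
The last step uses \eqref{diff2}, \eqref{bernstein} and Lemma \ref{gradient}. It follows that
$|D^2u(x_0)|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{penProp}]
Only existence remains. We use two classical results.
\begin{itemize}
\item {\it Schauder theory} \cite[Theorems 6.6, 6.14 and 6.19]{GT}. For each
$g\in C^{0,1/2}(\Ob)$, the problem $Lz=g$ in $O$, $z=0$ on $\partial O$, has a unique solution
$z=L^{-1}g\in C^{2,1/2}(\Ob)$, and $L^{-1}$ is bounded between these spaces. If
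$g\in C^{k,1/2}(\Ob)$, then $z\in C^{k+2,1/2}(\Ob)$. (This also provides the function $\psi$
used above.)
\item {\it The Leray--Schauder theorem} \cite[Theorem 11.3]{GT}. A continuous compact map $T$
of a Banach space into itself has a fixed point if the set of all solutions of $u=\sigma Tu$,
$\sigma\in[0,1]$, is bounded.
\end{itemize}
Define $Tv:=L^{-1}(f-B(Dv))$ for $v\in C^2(\Ob)$. The map $v\mapsto B(Dv)$ from $C^2(\Ob)$ to
$C^1(\Ob)$ is continuous and bounded on bounded sets. So $T$ is a continuous compact map of
$C^2(\Ob)$ into itself. If $u=\sigma Tu$, then $u$ solves \eqref{pen} with $(\sigma B,\sigma f)$
in place of $(B,f)$, and $u\in C^\infty(\Ob)$ by repeated use of Schauder theory. Since
$\sigma B$ satisfies \eqref{Bcond}, the lemmas give $|u|_{C^2(\Ob)}\le C$ uniformly in $\sigma$.
Hence $T$ has a fixed point, and this is the required solution.
\end{proof}

\section{Convergence}\label{secConv}
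We now choose a penalty adapted to $H$ and let its size tend to infinity.

\begin{proof}[Proof of Theorem \ref{mainThm}]
1. {\it The penalty.} The set $K:=\{H\le0\}$ is closed and convex, and it contains a ball
$\{|p|\le r\}$. Its complement is a union of open half-spaces, and hence of countably many of
them. So $K=\bigcap_j\{p:e_j\cdot p\le h_j\}$, with $|e_j|=1$ and $h_j\ge0$. Choose
$\beta\in C^\infty(\R)$ such that $\beta=0$ on $(-\infty,0]$, $\beta''>0$ on $(0,1)$ and
$\beta''=0$ on $[1,\infty)$. Set
$$
G(p):=\sum_j2^{-j}\beta(e_j\cdot p-h_j),
$$
with $G:=0$ if $K=\R^n$. We have $0\le\beta(e_j\cdot p-h_j)\le\beta(|p|)$, and each derivative
of $\beta$ of positive order is bounded. So $G$ is smooth, convex and non-negative, and
$\{G=0\}=K$.

Proposition \ref{penProp} with $B=kG$, $k=1,2,\dots$, gives functions $u^k\in C^\infty(\Ob)$
that vanish on $\partial O$ and satisfy
\begin{equation}\label{uk}
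Lu^k+kG(Du^k)=f,\qquad|u^k|_{C^2(\Ob)}\le C.
\end{equation}
In particular,
\begin{equation}\label{uk2}
Lu^k\le f,\qquad\text{with equality wherever }H(Du^k)\le0.
\end{equation}
As $\partial O$ is smooth, $u^k$ and $Du^k$ are Lipschitz on $\Ob$ uniformly in $k$. By the
Arzel\`a--Ascoli theorem, we may pass to a subsequence that converges in $C^1(\Ob)$ to some
$u\in C^{1,1}(\Ob)$ with $u=0$ on $\partial O$. By \eqref{uk}, $G(Du^k)\le C/k$. Hence
$G(Du)=0$, that is, $H(Du)\le0$ on $\Ob$.

2. {\it Existence.} Let $\phi\in C^2(O)$, and suppose that $u-\phi$ has a local maximum or
minimum at $x_0\in O$. After adding $\pm|x-x_0|^4$ to $\phi$, we may assume that it is strict.
Then $u^k-\phi$ has a local extremum of the same kind at points $x_k\to x_0$.

In the case of a maximum, $L\phi+c(u^k-\phi)\le Lu^k\le f$ at $x_k$. Letting $k\to\infty$ and
noting that $H(D\phi(x_0))=H(Du(x_0))\le0$, we obtain \eqref{visc} for $u$ at $x_0$.

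In the case of a minimum, there is nothing to prove unless $H(D\phi(x_0))<0$. Then
$H(Du^k(x_k))=H(D\phi(x_k))<0$ for large $k$. So \eqref{uk2} gives
$L\phi+c(u^k-\phi)\ge Lu^k=f$ at $x_k$, and we again let $k\to\infty$. Thus $u$ is a viscosity
solution of \eqref{main}.

3. {\it Uniqueness.} Let $v$ be any viscosity solution. By \eqref{uk2} and Proposition
\ref{comp}$(i)$, $v\le u^k$ for all $k$, and so $v\le u$. Now fix $\theta\in(0,1)$. By
convexity,
$$
H(\theta Du)\le(1-\theta)H(0)<0\qquad\text{on }\Ob.
$$
Since $Du^k\to Du$ uniformly, $H(\theta Du^k)<0$ on $\Ob$ for large $k$. Also
$L(\theta u^k)\le\theta f\le f$. Proposition \ref{comp}$(ii)$ gives $v\ge\theta u^k$. Letting
$k\to\infty$ and then $\theta\to1$, we conclude that $v=u$.
\end{proof}

\begin{rem}\label{example}
For general convex $H$, any proof of the theorem has to use the boundary condition, even to
obtain interior $C^1$ regularity. Let $O$ be the unit disc in $\R^2$, and take
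$$
L=-\Delta+1,\qquad f\equiv2,\qquad H(p)=\max\{|p_1|,|p_2|\}-1,\qquad v(x)=x_1+|x_2|.
$$
A test function $\phi$ touching $v$ from below has $\phi_{x_1}=1$ at the contact point, so
$H(D\phi)\ge0$ there. A test function can touch $v$ from above only where $x_2\ne0$, and there
$H(D\phi)=0$ and $-\Delta\phi+v\le v\le2$. Thus $\max\{Lv-f,H(Dv)\}=0$ in $O$ in the viscosity
sense, although $v\notin C^1(O)$.
\end{rem}

\end{document}
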